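# A short proof of the scaling limit of boosted loop-erased random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Li, Shiraishi and Xia proved that boosted loop-erased random walk in the unit disk and in the three-dimensional unit ball has a scaling limit at every finite boost. Their proof uses a sharp box-counting estimate for uniform integrability, and a construction with Brownian cut points for positivity of the partition function. We obtain both properties from one elementary second-moment lemma, by the same argument in both dimensions. The main idea is to measure the loop erasure in the time of the underlying walk: the times that survive erasure form a porous set, whatever the past of the walk.

## 1. Introduction

### 1.1 The theorem

Let $d\in\{2,3\}$, let $D\subset\mathbb R^d$ be the open unit ball, and put $\Lambda=\mathbb Z^d\cap\delta^{-1}D$ for $0<\delta<1$. Let $S$ be simple random walk from $0$ and $\tau$ its exit time from $\Lambda$. Write
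$$\gamma=(\gamma_0,\dots,\gamma_l)=\operatorname{LE}(S[0,\tau]),\qquad V=\Lambda\setminus\gamma$$
for the loop-erased random walk (LERW) and its complement.

Let $\eta^\delta$ be the curve that traverses $\delta\gamma$, spending time $c_*^{-1}\delta^{5/4}$ on each edge if $d=2$ and time $\delta^\beta$ if $d=3$. Here $c_*$ is the constant of [LV] and $\beta$ is the three-dimensional growth exponent. Convergence *in natural parametrization* means weak convergence for the metric
$$|t_\eta-t_{\eta'}|+\sup_{0\le s\le1}|\eta(st_\eta)-\eta'(st_{\eta'})|,$$
where $t_\eta$ is the duration of $\eta$. In this sense $\eta^\delta$ converges to a curve $\eta$; see (A) below. Let $K$ be the trace of $\eta$.

For finite $U\subset\mathbb Z^d$, let $P_U$ be the transition matrix of the walk killed outside $U$, and let $\rho(U)$ be its spectral radius. Fix $m\ge0$ and set
$$a=1+m^2\delta^2,\qquad W_\delta=a^{l}\exp\Big(-\sum_{n\ge1}\frac{a^n-1}{n}\operatorname{Tr}P_V^n\Big),$$
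with $e^{-\infty}=0$. If $\mathbb EW_\delta>0$, the *boosted law* is the law of $\eta^\delta$ weighted by $W_\delta/\mathbb EW_\delta$.

For open $U\subset D$, let $\lambda_1(U)\le\lambda_2(U)\le\cdots$ be the Dirichlet eigenvalues of $-\Delta/(2d)$, and let $H_U(t)=\sum_je^{-t\lambda_j(U)}$. Put $w(t)=(e^{m^2t}-1)/t$, and for $T>0$ define
$$I_T=\int_0^Tw(t)\big[H_D(t)-H_{D\setminus K}(t)\big]dt,\qquad J_T=\int_T^\infty w(t)H_{D\setminus K}(t)\,dt,\qquad Y_T=e^{I_T-J_T}.$$
Brownian loop measure gives mass $H_U(t)\,dt/t$ to the loops in $U$ with duration in $dt$. So $I_T$ and $J_T$ integrate $e^{m^2t}-1$ over the short loops hitting $K$ and the long loops avoiding $K$, respectively.

**Theorem 1** (Cai–Li–Shiraishi–Xia [CLSX, Theorem 1.2]). *Let $d\in\{2,3\}$, $m\ge0$ and $T>0$.*

1. *We have $0<\mathbb EY_T<\infty$. Almost surely $I_T<\infty$, and $Y_T>0$ if and only if $\lambda_1(D\setminus K)>m^2$.*
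2. *The boosted law is defined for all small $\delta$. As $\delta\to0$ it converges in natural parametrization to the law of $\eta$ weighted by $Y_T/\mathbb EY_T$. This limit does not depend on $T$.*
3. *If $m^2<\lambda_1(D)$ and $\delta$ is small, then $\mathbb Ea^\tau<\infty$, and the boosted law is that of the loop erasure of the walk weighted by $a^\tau/\mathbb Ea^\tau$.*

### 1.2 The previous proof, and what is new

To my knowledge, the only previous proof is that of [CLSX]. It has three main components.

- Uniform integrability comes from an exponential tail bound, with the sharp exponent, for the number of boxes hit by LERW [CLSX, Section 7]. This extends the moment method of Barlow–Masson [BM] and Shiraishi [Sh]. It uses a multi-point bridge decomposition, separation lemmas and sharp ball-hitting estimates.
- Positivity of $\mathbb EY_T$ is proved separately in the two dimensions [CLSX, Appendix A]. For $d=3$ it uses Lawler's theorem on the dimension of Brownian cut points [La] and the decomposition of the Brownian trace in [SS].
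- Loops of intermediate duration are treated with a strong coupling of loop soups and the near-miss estimates of [SS].

The contribution of this paper is a shorter proof of the whole of Theorem 1. The first two components are replaced by Lemma 2, whose proof uses only the local central limit theorem and Cauchy–Schwarz. Applied to a free walk, the lemma shows that the surviving times are porous, which gives uniform integrability (Proposition 3). Applied to a walk steered along a curve, it gives positivity (Proposition 4). The loop-soup coupling is replaced by weak convergence of a single bridge (Lemma 5). We do not recover the sharp box-counting estimate, which is of independent interest.

The exchange of futures in Lemma 2 is the idea of Lyons, Peres and Schramm [LPS, Section 4], who also allow an arbitrary initial path. We add a constraint on the walk and record how long the vertex that is hit stays unerased. The renormalized weight and the division into three ranges of loop duration come from [CLSX]. For $d=2$, a first-moment estimate on the time spent in short loops also appears in [BS].

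### 1.3 Results used

We use two results about ordinary LERW. Both also underlie [CLSX].

**(A) The case $m=0$.** *The curves $\eta^\delta$ converge in natural parametrization as $\delta\to0$.*

This is needed to state Theorem 1. For $d=3$ it is [HLS, Theorem 1.7], which builds on [Ko, LS]. For $d=2$ it follows from [LV, Theorem 1.1], where the exit edge is prescribed and the disk is discretized slightly differently. The appendix makes that adjustment.

Write $B(x,r)=\{y\in\mathbb Z^d:|y-x|\le r\}$.

**(B) The Beurling estimate.** *There are $\zeta,C>0$ such that, for all $\varepsilon>0$ and $N\ge1$, LERW from $0$ to the exterior of $B(0,N)$ has the following property with probability at least $1-C\varepsilon$. From every $y\in B(0,N)$ within distance $\varepsilon^2N$ of the LERW, an independent walk leaves $B(y,\sqrt\varepsilon N)$ without hitting the LERW with probability at most $C\varepsilon^\zeta$.*

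For $d=3$ this is [SS, Theorem 3.1]. For $d=2$ the property holds for every path, by Kesten's estimate [Ke]. Note that $\Lambda=B(0,N)$ for $N$ slightly below $\delta^{-1}$. We use (B) only in Lemma 5.

We also use the following textbook facts [LL]. Here $p_n(x)=\mathbb P(S_n=x)$.

- **Local limit theorem.** We have $p_n(x)\le C(1+n)^{-d/2}$, and $p_n(0)\sim2(d/2\pi n)^{d/2}$ along even $n$. For $|x|\le A\sqrt n$ and $n$ large, $p_n(x)+p_{n+1}(x)\ge c_An^{-d/2}$.
- **Donsker's theorem**, for walks and for bridges [Li].
- **Gambler's ruin.** The walk avoids a half-space at distance $s$ for $n$ steps with probability at most $C(1+s)/\sqrt n$.
- **Exit times.** The exit time from a ball of radius $r$ has mean at most $(r+1)^2$. Consequently $\sup_\delta\mathbb Ee^{c\delta^2\tau}<\infty$ for some $c>0$.

Constants $c,C$ are positive and may change from line to line.

## 2. Two facts about loop erasure

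Let $\gamma^u$ be the loop erasure of a path up to time $u$. We get $\gamma^{u+1}$ from $\gamma^u$ by appending the new vertex, or by cutting back to it if it already lies on $\gamma^u$. Induction gives the following.

**Persistence.** *Let $\alpha$ be an initial segment of $\gamma^s$. Suppose that during $[s,u]$ the path visits no vertex of $\alpha$ except possibly its last one. Then $\alpha$ is an initial segment of $\gamma^v$ for all $v\in[s,u]$.*

The second fact is the standard law of the erased loops [LL, Chapter 9]. For $0\le j<l$, let $s_j$ be the time of the last visit of $S[0,\tau]$ to $\gamma_j$. Put
$$s_{-1}=-1,\qquad \xi_j=s_j-s_{j-1},\qquad U_j=\Lambda\setminus\{\gamma_0,\dots,\gamma_{j-1}\}.$$
A first-exit path with erasure $\gamma$ consists of the edges of $\gamma$ and, for each $j<l$, an arbitrary closed walk at $\gamma_j$ in $U_j$. This closed walk has length $\xi_j-1$.

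For $z>0$ with $z\rho(\Lambda)<1$, Cramer's rule gives the generating function of these closed walks:
$$(I-zP_{U_j})^{-1}(\gamma_j,\gamma_j)=\frac{\det(I-zP_{U_{j+1}})}{\det(I-zP_{U_j})}=\exp\sum_{n\ge1}z^n\nu_j(n),$$
where $n\nu_j(n)=\operatorname{Tr}P_{U_j}^n-\operatorname{Tr}P_{U_{j+1}}^n$. Hence, given $\gamma$, the $\xi_j$ are independent and
$$\mathbb E[z^{\xi_j}\mid\gamma]=z\exp\sum_{n\ge1}(z^n-1)\nu_j(n).\tag{1}$$
The number $n\nu_j(n)$ is the total weight of the closed $n$-step walks in $U_j$ that visit $\gamma_j$. Therefore
$$0\le n\nu_j(n)\le np_n(0)\le C,\qquad \sum_{j<l}n\nu_j(n)=\operatorname{Tr}P_\Lambda^n-\operatorname{Tr}P_V^n.\tag{2}$$

## 3. The switching lemma

Let $\omega$ be any finite lattice path ending at $x$, and let $X$ be a simple random walk from $x$. In this section $\gamma^u$ is the loop erasure of $\omega$ followed by $X[0,u]$. Given $n$, let $\alpha$ be the longest common initial segment of $\gamma^n,\gamma^{n+1},\dots,\gamma^{2n}$.

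**Lemma 2.** *For all $A\ge1$ and $p>0$ there are $c>0$ and $n_0$, not depending on $\omega$, such that the following holds for $n\ge n_0$. Let $E$ be a set of $2n$-step paths from $x$ that stay in $B(x,A\sqrt n)$, with $\mathbb P(X[0,2n]\in E)\ge p$. Then, with probability at least $c$, we have both $X[0,2n]\in E$ and*
$$\mathbb P^y\big(\text{an independent walk hits }\alpha\text{ during }[1,5n]\big)\ge c\quad\text{for all }y\in B(x,A\sqrt n).\tag{3}$$

*Proof.* Let $X'$ be an independent walk started from a uniform point of $B=B(x,(A+2)\sqrt n)$. Note that $|B|\asymp n^{d/2}$. By the symmetry of $p_t$ and Chebyshev's inequality,
$$\mathbb P(X'_t=v)\ge\frac{3}{4|B|}\qquad\text{for }t\le n,\ v\in B(x,A\sqrt n).\tag{4}$$
Define
$$G=\{X[0,2n]\in E,\ X'[0,3n]\cap\alpha\ne\varnothing\},\qquad Z=\#\{(s,t)\in\{1,\dots,n\}^2:X_s=X'_t\}.$$

*First moment.* Fix $s,t\le n$. When $X_s=X'_t$, the path $X[0,s]$ has two continuations of equal length, namely $X[s,2n]$ and $X'[t,t+2n-s]$. Let $F_{s,t}$ be the event that $X_s=X'_t$ and both continuations produce paths in $E$.

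Put $q_s=\mathbb P(X[0,2n]\in E\mid X[0,s])$. It vanishes unless $X_s\in B(x,A\sqrt n)$. The two continuations are conditionally independent, so (4) gives
$$\mathbb P(F_{s,t})\ge\frac{3}{4|B|}\,\mathbb Eq_s^2\ge\frac{3p^2}{4|B|}.$$

On $F_{s,t}$, let $z$ be the first vertex along $\gamma^s$ that lies on one of the two continuations. It exists because both start at the last vertex of $\gamma^s$. Exchanging the continuations preserves probabilities, the event $F_{s,t}$ and the vertex $z$. So, given $F_{s,t}$, the vertex $z$ lies on the $X'$ continuation with probability at least $1/2$.

The path $X[s,2n]$ avoids the vertices of $\gamma^s$ before $z$, so persistence gives $z\in\alpha$. Thus $\mathbb P(F_{s,t}\cap G)\ge\frac12\mathbb P(F_{s,t})$. Summing over $s$ and $t$,
$$\mathbb E[Z\mathbf 1_G]\ge\frac{3p^2n^2}{8|B|}.$$

*Second moment.* If $X_s=X'_t$ and $X_{s'}=X'_{t'}$, then $X_{s'}-X_s=X'_{t'}-X'_t$. This condition on the increments has probability $p_{|s-s'|+|t-t'|}(0)$. Given all increments, the equation $X_s=X'_t$ determines $X'_0$. Since $d\le3$, it follows that
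$$\mathbb EZ^2\le\frac{Cn^2}{|B|}\sum_{0\le i,j\le n}(1+i+j)^{-d/2}\le\frac{Cn^{4-d/2}}{|B|}.$$

By Cauchy–Schwarz, $\mathbb P(G)\ge\mathbb E[Z\mathbf 1_G]^2/\mathbb EZ^2\ge c_1$, where $c_1=c_1(A,p)>0$. Hence $\mathbb P(G\mid X)\ge c_1/2$ with probability at least $c_1/2$. On that event $X[0,2n]\in E$.

Finally, $p_n(v-y)+p_{n+1}(v-y)\ge c_2/|B|$ for all $v\in B$ and $y\in B(x,A\sqrt n)$. So on the same event, a walk from any such $y$ hits $\alpha$ during $[n,4n+1]$ with probability at least $c_1c_2/4$. ∎

## 4. Short loops

For $\varepsilon>0$, put $L=\lfloor\varepsilon\delta^{-2}\rfloor$ and
$$\Theta_{\delta,\varepsilon}=\delta^2l+\delta^2\sum_{1\le n\le L}\big(\operatorname{Tr}P_\Lambda^n-\operatorname{Tr}P_V^n\big).$$

**Proposition 3.** *For every $\lambda>0$,*
$$\lim_{\varepsilon\to0}\ \limsup_{\delta\to0}\ \mathbb Ee^{\lambda\Theta_{\delta,\varepsilon}}=1.$$

*Proof.* Let $S$ run forever, with natural filtration $(\mathcal F_u)$. Say that a time $v$ is *alive at time* $u\ge v$ if $S(v,u]$ does not meet $\operatorname{LE}(S[0,v])$. A time that has ceased to be alive never becomes alive again. The times $s_0,\dots,s_{l-1}$ are alive at $\tau$.

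Let $N$ be the number of intervals $[iL,(i+1)L)$ that contain at least one of $s_0,\dots,s_{l-1}$. We first bound $N$ and then compare it with $\Theta_{\delta,\varepsilon}$.

*Step 1: one hole.* Apply Lemma 2 to $\omega=S[0,u]$ with $A=2$, taking for $E$ all paths that stay in the ball. Doob's inequality allows $p=1/2$. In (3), take $y=S_{u+2n}$ and use the continuation of $S$ as the independent walk.

The segment $\alpha$ lies on $\operatorname{LE}(S[0,v])$ for every $v\in[u+n,u+2n]$. So there is $c_0=c_0(d)>0$ such that, for all $u$ and all $n\ge n_0$,
$$\mathbb P\big(\text{no time in }[u+n,u+2n]\text{ is alive at }u+7n\ \big|\ \mathcal F_u\big)\ge c_0.\tag{5}$$

*Step 2: porosity.* Fix $0<\sigma<1$. Choose an integer $q$ with $(1-c_0)^q\le\sigma/2$, and put $M=7q$. Then choose $k$ with $(1-1/M)^k\le\sigma/2$, and set $\varepsilon=\sigma M^{-k}$. Take $\delta$ so small that $L\ge n_0$.

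The intervals $[jM^iL,(j+1)M^iL)$ are said to have *level* $i$. An interval of level $i\ge1$ has $M$ children of level $i-1$. Call it *bad* if each of its children contains a time that is alive at the right endpoint of the parent. The children form $q$ consecutive groups of seven. Applying (5) to each group in turn, an interval is bad with probability at most $\sigma/2$, conditionally on the walk up to its left endpoint.

Put $b=M^kL$, and consider the block $[jb,(j+1)b)$. Let $f_i$ be the fraction of its level-$i$ subintervals that contain a time alive at $(j+1)b$. Let $g_i$ be the fraction that are bad. An interval that is not bad has at most $M-1$ children containing such a time, so
$$f_{i-1}\le(1-1/M)f_i+g_i/M.$$
Write $F_j$ for the value of $f_0$ in this block. It takes values in $[0,1]$ and is $\mathcal F_{(j+1)b}$-measurable. Iterating from $f_k\le1$ gives
$$\mathbb E[F_j\mid\mathcal F_{jb}]\le(1-1/M)^k+\sigma/2\le\sigma.\tag{6}$$

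*Step 3: exponential moments of $N$.* Put $h=\delta^2b\le\sigma$ and $\kappa=\lceil\tau/b\rceil$. Then $\kappa$ is a stopping time for $(\mathcal F_{jb})_j$, and $h\kappa\le\delta^2\tau+1$. The first $\kappa$ blocks cover $[0,\tau)$, and all but the last end before $\tau$. Therefore
$$\delta^2LN\le h+h\sum_{j<\kappa}F_j.$$
Let $\mu>0$ satisfy $2\mu\sigma\le1$. By (6) and the inequality $e^x\le1+2x$ on $[0,1]$, the process
$$\exp\Big(2\mu h\sum_{j<r}F_j-4\mu\sigma hr\Big),\qquad r=0,1,2,\dots,$$
is a nonnegative supermartingale. Optional stopping at $\kappa$ and Cauchy–Schwarz give
$$\mathbb Ee^{\mu\delta^2LN}\le e^{\mu\sigma}\big(\mathbb Ee^{4\mu\sigma(\delta^2\tau+1)}\big)^{1/2}.\tag{7}$$
For fixed $\mu$, the right side tends to $1$ as $\sigma\to0$, uniformly in $\delta$. This follows from $\sup_\delta\mathbb Ee^{c\delta^2\tau}<\infty$ and Jensen's inequality.

*Step 4: from times to loop masses.* Consider the indices $j$ for which $s_j$ lies in a given interval of length $L$. After omitting the first, their $\xi_j$ sum to less than $L$. Hence
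$$\sum_{j<l}\min(\xi_j/L,1)\le2N.\tag{8}$$
Put $y_j=L^{-1}\big(1+\sum_{n\le L}n\nu_j(n)\big)$. By (2), we have $y_j\le C$ and $\Theta_{\delta,\varepsilon}=\delta^2L\sum_{j<l}y_j$. Use (1) with $z=e^{-1/L}$, together with $1-e^{-x}\ge x/2$ on $[0,1]$:
$$\mathbb E[\min(\xi_j/L,1)\mid\gamma]\ \ge\ 1-\mathbb E[e^{-\xi_j/L}\mid\gamma]\ \ge\ 1-e^{-y_j/2}\ \ge\ cy_j.$$
With (8), this gives $\Theta_{\delta,\varepsilon}\le C_0\,\mathbb E[\delta^2LN\mid\gamma]$, where $C_0$ depends only on $d$.

By conditional Jensen, $\mathbb Ee^{\lambda\Theta_{\delta,\varepsilon}}$ is bounded by (7) with $\mu=C_0\lambda$. Since $\Theta_{\delta,\varepsilon}$ is nonnegative and increasing in $\varepsilon$, letting $\sigma\to0$ completes the proof. ∎

## 5. The complement can have a large spectral gap

**Proposition 4.** *For every $\mu<\infty$,*
$$\liminf_{\delta\to0}\mathbb P\big(\rho(V)\le e^{-\mu\delta^2}\big)>0.$$

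*Proof.* We steer the walk along a simple curve that passes near every point of the ball, and apply Lemma 2 on each stretch.

*The curve.* Fix an integer $k\ge1$. There is a self-avoiding lattice path $x_0=0,x_1,\dots,x_r$ in $[-k,k]^d$ that ends on the boundary of this cube and passes within distance $1$ of each of its lattice points.

For $d=2$, take the square spiral. For $d=3$, follow the same spiral in the first two coordinates, and traverse the vertical column at each of its vertices, alternately upwards and downwards. Only the lower half of the first column is missed.

Add two outward steps $x_{r+1},x_{r+2}$, so that $|x_{r+2}|_\infty=k+2$. Interpolate linearly to get $x(t)$ for $0\le t\le r+2$.

The map $\Psi(x)=(|x|_\infty/|x|)\,x$, with $\Psi(0)=0$, is a bi-Lipschitz bijection of $\mathbb R^d$, and $|\Psi(x)|=|x|_\infty$. Let $C_1\ge1$ be a Lipschitz constant for both $\Psi$ and $\Psi^{-1}$. Put
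$$\varphi(t)=\Psi(x(t)),\qquad\theta=\frac1{5C_1},\qquad R=\frac1{(k+1)\delta},\qquad n=\lceil R^2\rceil.$$

*Steering.* For $0\le i\le r+1$, let $E_i$ be the event that
$$\big|S_{2ni+u}-R\varphi(i+\tfrac u{2n})\big|\le\theta R\qquad\text{for }0\le u\le2n,$$
and that the left side is at most $\theta R/2$ for $u=2n$.

Suppose that $v=S_{2ni}/R-\varphi(i)$ satisfies $|v|\le\theta/2$, as it does for $i=0$ and on $E_{i-1}$. Then $E_i$ holds whenever the rescaled increments $(S_{2ni+u}-S_{2ni})/R$, at times $t=u/2n$, stay within $\theta/2$ of the path
$$t\mapsto\varphi(i+t)-\varphi(i)-tv,\qquad 0\le t\le1.$$
This path starts at $0$ and is $(C_1+1)$-Lipschitz, and such paths form a compact set. By Donsker's theorem and the full support of Wiener measure, the conditional probability of $E_i$ given $\mathcal F_{2ni}$ is at least some $p=p(d)>0$ once $R$ is large.

On $E_i$ the walk stays within $5C_1\sqrt n$ of $S_{2ni}$. We can therefore apply Lemma 2 successively for $i=0,\dots,r+1$, with $\omega=S[0,2ni]$ and $A=5C_1$. Its constant $c$ depends only on $d$. For small $\delta$, with probability at least $c^{r+2}$, all the $E_i$ occur and all the resulting segments $\alpha_i$ satisfy (3) with $x=S_{2ni}$. This lower bound does not depend on $\delta$. We work on this event.

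*The segments are never erased.* Up to time $2nr$ we have $|S|\le(k+\theta)R<\delta^{-1}$. At time $2n(r+2)$ we have $|S|\ge(k+2-\theta)R>\delta^{-1}$. Thus $2nr<\tau\le2n(r+2)$.

Let $i<r$. The sets $x[0,i+\frac12]$ and $x[i+1,r+2]$ are at distance at least $1/2$. Their images under $\Psi$ are at distance at least $1/(2C_1)>2\theta$. Hence $S[2n(i+1),\tau]$ avoids $S[0,2ni+n]$, which contains $\alpha_i$. Since $\alpha_i$ is an initial segment of $\operatorname{LE}(S[0,2n(i+1)])$, persistence gives $\alpha_i\subset\gamma$.

*The spectral gap.* Let $y\in\Lambda$. The point $\Psi^{-1}(y/R)$ lies in $(-k-1,k+1)^d$, so it is within $\sqrt d+2<4$ of some $x_i$ with $i<r$. Then
$$|y-S_{2ni}|\le(4C_1+\theta)R\le A\sqrt n.$$
By (3), a walk from $y$ hits $\gamma$ within $5n$ steps with probability at least $c$. So all row sums of $P_V^{5n}$ are at most $1-c$, and
$$\rho(V)\le e^{-c/(5n)}\le e^{-c(k+1)^2\delta^2/10}.$$
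Choose $k$ with $c(k+1)^2\ge10\mu$. ∎

## 6. Proof of Theorem 1

### 6.1 Heat traces

For $t>0$, let $n=n_\delta(t)$ be the least even integer with $n\ge t\delta^{-2}$. For $U\subset\Lambda$, put
$$h_\delta(U,t)=\tfrac12\operatorname{Tr}P_U^n,\qquad w_\delta(t)=\frac{a^n-1}{n\delta^2}.$$
Then $w_\delta(t)\to w(t)$ and $w_\delta(t)\le m^2e^{m^2(t+2)}$. Odd traces vanish, so
$$\sum_{j\ge1}\frac{a^j-1}j\operatorname{Tr}P_U^j=\int_0^\infty w_\delta(t)h_\delta(U,t)\,dt.\tag{9}$$

We have $h_\delta(U,t)\le\frac12|\Lambda|\,p_n(0)\le Ct^{-d/2}$. Since $P_U$ is symmetric, expanding in eigenvalues shows that $h_\delta(U,\cdot)$ is nonincreasing, and that for $\mu>0$,
$$\rho(U)\le e^{-\mu\delta^2}\quad\Longrightarrow\quad h_\delta(U,t)\le C_{\mu,T}\,e^{-\mu t}\ \text{ for all }t\ge T.\tag{10}$$

Fix any sequence $\delta\to0$. By (A) and Skorokhod's theorem, we may couple the curves so that $\eta^\delta\to\eta$ almost surely.

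**Lemma 5.** *For each $t>0$, we have $h_\delta(\Lambda,t)\to H_D(t)$, and $h_\delta(V,t)\to H_{D\setminus K}(t)$ in $L^1$.*

*Proof.* Give mass $\frac12(2d)^{-n}$ to each closed $n$-step walk in $\mathbb Z^d$ that starts in $\Lambda$. Scale it by $\delta$ and parametrize it by $[0,1]$. Call the resulting finite measure $\pi_\delta$.

By the local limit theorem and Donsker's theorem for bridges, $\pi_\delta$ converges weakly to
$$\pi=\Big(\frac d{2\pi t}\Big)^{d/2}\int_D\mathbb Q_x\,dx,$$
where $\mathbb Q_x$ is the law of the Brownian bridge from $x$ to $x$ with duration $t$ and generator $\Delta/(2d)$. For open $U\subset D$, the bridge formula for the killed heat kernel gives $H_U(t)=\pi(\ell\subset U)$.

For $r>0$, let $e_\delta(r)$ be the largest probability that a walk stays in $V$ for $\lfloor n/4\rfloor$ steps, over starting points within $2r/\delta$ of $\mathbb Z^d\setminus V$. We claim that
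$$\lim_{r\to0}\limsup_{\delta\to0}\mathbb Ee_\delta(r)=0.\tag{11}$$
For starting points near $\mathbb Z^d\setminus\Lambda$, gambler's ruin gives the bound $C(\delta+r)/\sqrt t$. For starting points near $\gamma$, use (B) with $\varepsilon=2\sqrt r$, and Markov's inequality for the exit time of a ball of radius $\sqrt\varepsilon/\delta$. For small $\delta$, this gives the bound $C\varepsilon^\zeta+C\varepsilon/t$ outside an event of probability $C\varepsilon$. This proves (11).

Consider the closed $n$-step walks in $V$ that come within $2r/\delta$ of $\mathbb Z^d\setminus V$. By a cyclic shift of $n/2$ steps, at least half of their mass comes from walks that do so by time $n/2$. Stop such a walk at the first such time. It must stay in $V$ for $\lfloor n/4\rfloor$ further steps, and then reach its starting point in the remaining steps, of which there are at least $n/4$. So the total mass of these walks is at most
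$$C|\Lambda|\,e_\delta(r)\,n^{-d/2}\le C_t\,e_\delta(r).$$

Let $g(\ell)$ be the distance from a loop $\ell$ to $K\cup D^c$. Almost surely $\delta(\mathbb Z^d\setminus V)\to K\cup D^c$ in Hausdorff distance. Hence, for all small $\delta$,
$$\pi_\delta(g>r)\le h_\delta(V,t)\le\pi_\delta(g\ge r)+C_t\,e_\delta(r).$$
The function $g$ is continuous, and $\pi(g>0)=H_{D\setminus K}(t)$. Apply the portmanteau theorem, and let $r\to0$ in the lower bound. Almost surely,
$$\liminf_{\delta\to0}h_\delta(V,t)\ge H_{D\setminus K}(t),\qquad\limsup_{\delta\to0}\big(h_\delta(V,t)-C_te_\delta(r)\big)\le H_{D\setminus K}(t).$$
All these variables are bounded. Therefore
$$\limsup_{\delta\to0}\mathbb E\big|h_\delta(V,t)-H_{D\setminus K}(t)\big|\le C_t\limsup_{\delta\to0}\mathbb Ee_\delta(r),$$
and (11) gives the second assertion. The first follows from the same argument with the curve omitted. ∎

Pass to a subsequence along which, almost surely, $h_\delta(V,t)\to H_{D\setminus K}(t)$ for all rational $t>0$. By monotonicity in $t$ and continuity of the limit, this then holds for all $t>0$. Since the original sequence was arbitrary, it suffices to prove the theorem along this subsequence.

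If $\mu<\lambda_1(D\setminus K)$, there is a $t$ with $2H_{D\setminus K}(t)<e^{-\mu t}$. Since $\rho(V)^n\le2h_\delta(V,t)$, we obtain
$$\mu<\lambda_1(D\setminus K)\quad\Longrightarrow\quad\rho(V)\le e^{-\mu\delta^2}\ \text{ for all small }\delta.\tag{12}$$
The same holds with $D$ and $\Lambda$ in place of $D\setminus K$ and $V$.

### 6.2 Convergence of the weights

Define
$$I^\delta_T=l\log a+\int_0^Tw_\delta(t)\big[h_\delta(\Lambda,t)-h_\delta(V,t)\big]dt,\qquad J^\delta_T=\int_T^\infty w_\delta(t)h_\delta(V,t)\,dt,$$
and put $Y^\delta_T=e^{I^\delta_T-J^\delta_T}$. By (9), $Y_T^\delta$ equals $W_\delta$ times the finite deterministic factor $\exp\int_0^Tw_\delta(t)h_\delta(\Lambda,t)\,dt$. So both weights define the same law.

*Long loops.* If $\lambda_1(D\setminus K)>m^2$, choose $\mu$ strictly between these two numbers. Then (12), (10) and dominated convergence give $J^\delta_T\to J_T<\infty$.

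If $\lambda_1(D\setminus K)\le m^2$, then $m>0$ and
$$J_T\ge\int_T^\infty w(t)e^{-m^2t}\,dt=\infty,$$
and Fatou's lemma gives $J^\delta_T\to\infty$.

Thus $e^{-J^\delta_T}\to e^{-J_T}$ almost surely, and $J_T<\infty$ exactly when $\lambda_1(D\setminus K)>m^2$.

*Short loops.* Let $0<\varepsilon<\min(T,1)$. The difference $I^\delta_T-I^\delta_\varepsilon$ is bounded by a constant independent of $\delta$. By dominated convergence, it tends almost surely to $\int_\varepsilon^Tw\,[H_D-H_{D\setminus K}]\,dt$.

If $2\delta^2\le\varepsilon$, then $n_\delta(\varepsilon)\le2\varepsilon\delta^{-2}$, and so
$$0\le I^\delta_\varepsilon\le m^2e^{3m^2}\,\Theta_{\delta,2\varepsilon}.\tag{13}$$
By Fatou's lemma and Proposition 3,
$$\mathbb EI_\varepsilon\le\limsup_{\delta\to0}\mathbb EI^\delta_\varepsilon\longrightarrow0\qquad\text{as }\varepsilon\to0.$$
It follows that $I_T<\infty$ almost surely, and that $I^\delta_T\to I_T$ in probability. Hence $Y^\delta_T\to Y_T$ in probability, and $Y_T>0$ exactly when $\lambda_1(D\setminus K)>m^2$.

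*Uniform integrability.* We have $Y^\delta_T\le C_{\varepsilon,T,m}\,e^{I^\delta_\varepsilon}$. For a small fixed $\varepsilon$, (13) and Proposition 3 give $\limsup_\delta\mathbb E(Y^\delta_T)^2<\infty$. Therefore $Y^\delta_T\to Y_T$ in $L^1$, and $\mathbb EY_T<\infty$.

*Positivity.* On the event $\rho(V)\le e^{-(m^2+1)\delta^2}$, (10) bounds $J^\delta_T$ by a constant independent of $\delta$. Also $I^\delta_T\ge0$. Proposition 4 therefore gives
$$\mathbb EY_T=\lim_{\delta\to0}\mathbb EY^\delta_T>0.$$
This proves part 1, and shows that the boosted law is defined for small $\delta$.

*The limit law.* For every bounded continuous function $F$ on curves, convergence in $L^1$ gives
$$\frac{\mathbb E[F(\eta^\delta)W_\delta]}{\mathbb EW_\delta}=\frac{\mathbb E[F(\eta^\delta)Y^\delta_T]}{\mathbb EY^\delta_T}\longrightarrow\frac{\mathbb E[F(\eta)Y_T]}{\mathbb EY_T}.$$
The left side does not involve $T$, so neither does the limit. This proves part 2.

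*The boosted walk.* If $m^2<\lambda_1(D)$, then (12) for $\Lambda$ gives $a\rho(\Lambda)<1$ for small $\delta$. Since $\tau=\sum_{j<l}\xi_j$, equations (1) and (2) with $z=a$ yield
$$\mathbb E[a^\tau\mid\gamma]=W_\delta\,\exp\sum_{n\ge1}\frac{a^n-1}n\operatorname{Tr}P_\Lambda^n.$$
The last factor is finite and deterministic. This proves part 3. ∎

## Appendix: the planar case of (A)

For an integer $N$, let $\Lambda'_N$ be the set of lattice points whose closed centred unit square lies in $ND$. Theorem 1.1 of [LV] states the following. Let $e_N$ be boundary edges of $\Lambda'_N$ with $e_N/N\to e\in\partial D$. Take LERW from $0$ in $\Lambda'_N$, conditioned to exit through $e_N$, and reverse it. Scale space by $1/N$ and give each edge duration $c_*^{-1}N^{-5/4}$. Then this curve converges to radial $\mathrm{SLE}_2$ from $e$ to $0$, parametrized by Minkowski content. The metric of [LV] has the same convergent sequences as ours, by uniform continuity of the limit curve.

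Take $N=\lfloor\delta^{-1}\rfloor$. Let $\tau'\le\tau$ be the exit time of $S$ from $\Lambda'_N$, and put $\gamma'=\operatorname{LE}(S[0,\tau'])$. By Donsker's theorem, the rescaled exit edge converges in law to a uniform point of $\partial D$. The cited theorem holds for every convergent sequence of edges, so we may average over the exit edge. Since $N\delta\to1$, the path $\gamma'$, rescaled like $\eta^\delta$, converges to the reversal $\eta$ of radial $\mathrm{SLE}_2$ from a uniform boundary point.

It remains to compare $\gamma'$ with $\gamma$. We have $|S_{\tau'}|\ge N-1>\delta^{-1}-2$. By gambler's ruin, the number of steps $\tau-\tau'$ is therefore tight as $\delta\to0$.

Let $z$ be the first vertex along $\gamma'$ that lies on $S[\tau',\tau]$. By persistence, $\gamma$ follows $\gamma'$ up to $z$ and then takes at most $\tau-\tau'$ further steps. After rescaling, the duration and diameter of this last piece tend to $0$ in probability.

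Also $\delta|z|\to1$ in probability. The curve $\eta$ meets $\partial D$ only at its final time, so the rescaled duration and diameter of the part of $\gamma'$ after $z$ tend to $0$ in probability as well. Hence $\eta^\delta$ converges to $\eta$. ∎
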